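\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}

\title{Freezing and aging rates for a nonlocal diffusion equation with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean-field equation for the stresses in an amorphous solid. In it, a L\'evy operator of order $\mu\in(0,2)$ is multiplied by the yield rate $\Gamma$, which is a linear functional of the solution.

First, we use a change of time to show that the problem is well posed and that every solution freezes below the critical coupling. Second, we prove that if $\mu<3/2$, then $\Gamma$ decays exponentially after any quench from the liquid phase. This disproves the stretched exponential law predicted by Parley, Fielding and Sollich for the physical value $\mu=1$, as well as their power law for $1<\mu<3/2$. Third, we show that the threshold is sharp: for $\mu>3/2$ some quenches obey the predicted law $\Gamma(t)=t^{-\mu/(\mu-1)+o(1)}$, while others decay exponentially.
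\end{abstract}

\section{Introduction}

Foams, emulsions and other amorphous solids relax through local plastic events, and each event perturbs the stress in the rest of the material. The noise felt at one point therefore depends on the activity of the whole sample. In a mean-field description this gives an equation with a nonlocal diffusion coefficient.

More precisely, the density $p(t,x)$ of the local stress $x\in\mathbb R$ in a sample at rest satisfies
\begin{equation}\label{P}
\left\{\begin{array}{l}
p_t=\Gamma(t)Lp-\chi p+\Gamma(t)\delta_0,\qquad \Gamma(t)=\displaystyle\int_{\mathbb R}\chi(x)p(t,x)\,dx,\\
p(0)=p_0,
\end{array}\right.
\end{equation}
where $\chi$ is the indicator function of $\{|x|>1\}$. A block whose stress exceeds the threshold yields at unit rate and restarts from zero. The function $\Gamma$ is called the yield rate. Two types of operator $L$ have been considered.

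The choice $L=\alpha\partial_x^2$ is due to H\'ebraud and Lequeux \cite{HL}. Its well-posedness was established in \cite{CCG}, attractors were constructed in \cite{ACGV}, and stability and convergence to equilibrium were studied in \cite{CL,GMVA}. A formal expansion in \cite{SOB} gives the aging law $\Gamma\sim t^{-2}$.

The noise produced by elastic interactions, however, has heavy tails. This led Lin and Wyart \cite{LW} and, in the time-dependent setting, Parley, Fielding and Sollich \cite{PFS} to the operator
\begin{equation}\label{L}
L\phi(x)=A\ \mathrm{p.v.}\!\int_{|y|<R}\frac{\phi(x+y)-\phi(x)}{|y|^{1+\mu}}\,dy,\qquad 0<\mu<2,
\end{equation}
which is the one studied here. The physical elastic propagator corresponds to $\mu=1$. We allow any coupling $A>0$ and any cutoff $0<R\le\infty$; the choice in \cite{PFS} is $R=(2A/\mu)^{1/\mu}$. For recent applications see \cite{JMBM}.

There is a critical coupling $A_c$ which separates a liquid phase from a glass phase. In a \emph{quench} one starts from a liquid stationary state and lowers the coupling to some $A<A_c$. On the basis of a boundary layer expansion and numerical simulations, it was predicted in \cite{PFS} that in the glass phase, as $t\to\infty$,
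\begin{equation}\label{pred}
\Gamma(t)\sim
\begin{cases}
t^{-\mu/(\mu-1)}&\text{if }1<\mu<2,\\
e^{-B\sqrt t}&\text{if }\mu=1,\\
e^{-Bt}&\text{if }0<\mu<1.
\end{cases}
\end{equation}
These laws underlie the theory of aging response in \cite{PS}. We know of no rigorous result about them.

We have three goals. First, we prove that \eqref{P} is well posed and that for $A<A_c$ every solution converges to a density supported in $[-1,1]$ (Theorems \ref{exist} and \ref{freeze}). Second, we prove that after every quench
\[
\lim_{t\to\infty}t^{-1}\log\Gamma(t)<0\qquad\text{if }0<\mu<3/2
\]
(Theorem \ref{main}). Thus \eqref{pred} is correct for $\mu<1$ and false for $1\le\mu<3/2$. Third, for $3/2<\mu<2$ we prove that $\Gamma(t)=t^{-\mu/(\mu-1)+o(1)}$ for an open set of quenches (Theorem \ref{power}), and that other quenches are exponential (Theorem \ref{expo}). For every $\mu>1$, no quench decays with a smaller exponent than the predicted one (Proposition \ref{general}).

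Our starting point is the device used by Caballero, Mar\'in-Rubio and Valero \cite{CMV} for the equation $u_t-a(\|u\|_{H_0^1}^2)\Delta u=f(u)+h$: the integral of the nonlocal coefficient is taken as a new time, and the equation becomes semilinear. For \eqref{P} this has two further consequences. The whole aging regime is compressed into a finite time interval. Moreover, in the new time the equation for the distribution function preserves order, so that the logarithmic derivative of $\Gamma$ solves a renewal equation with a nonnegative kernel. The value $3/2$ comes from comparing the tail of this kernel with its loss of mass.

Distribution functions and comparison arguments have been used in a related way in the inverse first-passage problem for killed Brownian motion \cite{EHW}. The proof of Proposition \ref{rho} adapts the jump argument behind Harnack inequalities for nonlocal operators \cite{BL}.

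Our results concern the limit $t\to\infty$, so they do not prevent \eqref{pred} from describing a long transient. We do not decide whether every quench is exponential when $\mu=3/2$, and we do not classify all quenches when $\mu>3/2$.

\section{Existence of solutions}

We write $I=(-1,1)$ and denote by $c,C$ positive constants which may change from line to line. Let $X$ be the symmetric L\'evy process generated by \eqref{L}, let $S_\tau$ be its semigroup and let $\sigma_I$ be its exit time from $I$. The process jumps from $x$ into $dy$ at rate $j(y-x)\,dy$, where $j(y)=A|y|^{-1-\mu}\mathbf 1_{|y|<R}$; we refer to this as the jump formula. By scaling, and after discarding the jumps larger than $z$, we have for $0<z\le R$
\begin{equation}\label{scal}
\PP_0\Big(\sup_{r\le z^\mu}|X_r|<z/2\Big)\ge c,\qquad
\PP_0\big(X_r>z\text{ for }z^\mu/2\le r\le z^\mu\big)\ge c .
\end{equation}

Let $\mathcal C_e$ be the cone of even nonnegative functions which are nonincreasing on $(0,\infty)$. Let $\mathcal C_o$ be the cone of odd functions which are nonnegative on $(0,\infty)$. Since $j\in\mathcal C_e$, the transition densities of $X$ belong to $\mathcal C_e$ \cite{Wat}. Hence $S_\tau$ preserves both cones.

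For a continuous function $\theta(\tau)>0$ we put
\[
\M=\partial_\tau-L+\theta(\tau)\chi
\]
and denote by $\mathcal E(\tau,s)$ the corresponding evolution operators. If $\theta\le\bar\theta$, then $e^{\bar\theta(\tau-s)}\mathcal E(\tau,s)$ is the sum of the Duhamel series built from the semigroup and multiplication by $\bar\theta-\theta\chi\in\mathcal C_e$. Therefore $\mathcal E(\tau,s)$ preserves nonnegativity, $\mathcal C_e$ and $\mathcal C_o$.

For fixed $\tau$, let $T$ be the first ring of a clock with rate $\theta(\tau-r)\chi(X_r)$, $0\le r\le\tau$. We set $T=\infty$ if the clock does not ring. When $\theta$ is constant we let it run for all $r\ge0$. If $\M v=g$ in the classical or mild sense and $\sigma\le\tau$ is a stopping time, Dynkin's formula reads
\begin{equation}\label{dyn}
v(\tau,x)=\E_x\big[v(\tau-\sigma,X_\sigma);T>\sigma\big]+\E_x\int_0^{T\wedge\sigma}g(\tau-r,X_r)\,dr .
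\end{equation}

\begin{definition}
A solution of \eqref{P} is a function $p\in C([0,\infty),L^1(\mathbb R))$ with $p(0)=p_0$ which satisfies the equation in the sense of distributions.
\end{definition}

\begin{theorem}\label{exist}
Let $p_0$ be a probability density with $\Gamma(0)>0$. Then \eqref{P} has a unique solution. It consists of probability densities, and $\Gamma(t)\ge\frac12e^{-t}\Gamma(0)$. Define
\[
\tau(t)=\int_0^t\Gamma(s)\,ds,\quad \tau_*=\tau(\infty),\quad w(\tau(t))=p(t),\quad \gamma(\tau(t))=\Gamma(t),\quad \theta=1/\gamma .
\]
Then $\M w=\delta_0$ on $(0,\tau_*)$, and $w(\tau)\in\mathcal C_e$ if $p_0\in\mathcal C_e$. If $\tau_*<\infty$, then $p(t)$ converges in $L^1$ to a density which vanishes outside $I$.
\end{theorem}

\begin{proof}
While $\Gamma>0$, the change of time transforms \eqref{P} into the semilinear equation $w_\tau=Lw+\delta_0-\chi w/\int\chi w$. Its mild form is
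\begin{equation}\label{mild}
w(\tau)=S_\tau p_0+\int_0^\tau S_s\delta_0\,ds-\int_0^\tau S_{\tau-s}\frac{\chi w(s)}{\gamma(s)}\,ds .
\end{equation}
The nonlinearity is locally Lipschitz on the open subset $\{\int\chi w>0\}$ of $L^1$. Hence there is a unique maximal solution, defined on some interval $[0,\tau_*)$. Integration of \eqref{mild} gives $\int w=1$. The representation
\begin{equation}\label{rep}
w(\tau)=\mathcal E(\tau,0)p_0+\int_0^\tau\mathcal E(\tau,s)\delta_0\,ds
\end{equation}
gives $w\ge0$, the invariance of $\mathcal C_e$, and $w(\tau)\ge e^{-t}S_\tau p_0$, where $t=\int_0^\tau\theta$. Since $X$ is symmetric, the last inequality implies $\gamma(\tau)\ge\frac12e^{-t}\gamma(0)$.

It remains to check that $t\to\infty$ as $\tau\to\tau_*$. If $\tau_*=\infty$, this follows from $\theta\ge1$. If $\tau_*<\infty$, then $w(\tau)$ has a limit in $L^1$ by \eqref{mild}, because $\|\chi w/\gamma\|_{L^1}=1$. Maximality forces $\gamma\to0$, and the lower bound for $\gamma$ gives $t\to\infty$.
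\end{proof}

We now describe the liquid states. The critical coupling $A_c=A\,\E_0\sigma_I$ depends only on $\mu$ and $R$. This characterization of it appears in \cite{PFS}.

\begin{lemma}\label{liquid}
For $A>A_c$ there is a unique stationary probability density $\bar p_{A,R}$ with $\Gamma>0$. It is positive and belongs to $\mathcal C_e$. Its yield rate tends to zero as $A\downarrow A_c$.
\end{lemma}

\begin{proof}
For constant $\theta$, the integrable solution of $-Lg+\theta\chi g=\delta_0$ is
\[
g_\theta=\int_0^\infty\mathcal E(s,0)\delta_0\,ds\in\mathcal C_e .
\]
It is positive, $\int g_\theta=\E_0T$ and $\theta\int\chi g_\theta=1$. So the states in question are the functions $g_\theta$ with $\E_0T=1$, and then $\Gamma=1/\theta$. Finally, $A\,\E_0T$ is a continuous and strictly decreasing function of $\theta/A$. It tends to $\infty$ at zero, and to $A_c$ at infinity because $T\downarrow\sigma_I$.
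\end{proof}

For even $w$ we introduce the odd functions
\[
U=\sgn*\,w=\int_{-x}^xw,\qquad N(U)(x)=\sgn(x)\,\frac{1-U(\max(|x|,1))}{1-U(1)} .
\]
We abbreviate $N(\tau,x)=N(U(\tau))(x)$. Then $|N|\le1$, $N=1$ on $(0,1]$, and
\begin{equation}\label{N}
1-N(\tau,1+z)=\frac2{\gamma(\tau)}\int_1^{1+z}w(\tau,y)\,dy\qquad(z>0).
\end{equation}
Convolution of \eqref{mild} with $\sgn$ shows that $U$ is a mild solution of
\begin{equation}\label{U}
U_\tau=LU+N(U).
\end{equation}

\begin{definition}
A probability density $p_0\in\mathcal C_e$ with $\Gamma(0)>0$ is relaxing if the distribution $H_0=LU_0+N(U_0)$, where $U_0=\sgn*\,p_0$, is a bounded function which is continuous and nonnegative on $(0,\infty)$ and satisfies $\inf_{(0,2]}H_0>0$.
\end{definition}

The next lemma shows that quenches provide such data, also when the cutoff is lowered together with the coupling.

\begin{lemma}\label{quench}
Every liquid state $p_0=\bar p_{A_0,R_0}$ with $A_0>A$ and $R_0\ge R$ is relaxing. If $R_0=R$, then $H_0=(1-A/A_0)N(U_0)$.
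\end{lemma}

\begin{proof}
The function $U_0$ is a stationary solution of \eqref{U} with parameters $A_0,R_0$. Hence
\[
H_0(x)=\Big(1-\frac A{A_0}\Big)N(U_0)(x)-A\int_R^{R_0}\frac{U_0(x+y)+U_0(x-y)-2U_0(x)}{y^{1+\mu}}\,dy .
\]
For $x>0$ the numerator equals $2\int_0^y(p_0(x+s)-p_0(x-s))\,ds$, which is nonpositive since $p_0\in\mathcal C_e$. Also $N(U_0)$ is continuous and positive on $(0,\infty)$.
\end{proof}

\begin{lemma}\label{renewal}
Let $p_0$ be relaxing and $\eta=\|H_0\|_\infty$. Then $H=U_\tau$ exists, $H(\tau)\in\mathcal C_o$ and $|H|\le\eta$. The function $h(\tau)=H(\tau,1)$ is continuous on $[0,\tau_*)$, and
\begin{equation}\label{H}
\M H=\theta\chi Nh,\qquad \gamma'(\tau)=-h(\tau),\qquad \Gamma'(t)=-h(\tau(t))\,\Gamma(t).
\end{equation}
In particular $\gamma$ is nonincreasing. Moreover,
\begin{equation}\label{ren}
\begin{split}
h(\tau)&=\E_1\big[N(\tau-T,X_T)h(\tau-T);T\le\tau\big]+\E_1\big[H_0(X_\tau);T=\infty\big]\\
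&=\int_0^\tau K(\tau,s)h(s)\,ds+Q(\tau),
\end{split}
\end{equation}
where
\[
K(\tau,s)=\theta(s)\big[\mathcal E(\tau,s)\chi N(s)\big](1)\ge0,\qquad Q(\tau)=\big[\mathcal E(\tau,0)H_0\big](1)\ge0 .
\]
\end{lemma}

\begin{proof}
The map $N$ is smooth in the supremum norm on $\{U(1)<1\}$. Along the solution its derivative is $V\mapsto-\theta\chi\,(V-N\,V(1))$. From \eqref{U},
\[
U(\tau)-U_0=\int_0^\tau S_s\big[H_0+N(U(\tau-s))-N(U_0)\big]\,ds .
\]
Gronwall's lemma, applied to difference quotients in $\tau$, shows that they converge for $\tau>0$ to the mild solution $H$ of $\M H=\theta\chi Nh$ with $H(0)=H_0$. Since $\gamma=1-U(\cdot,1)$, we obtain \eqref{H}. Duhamel's formula gives \eqref{ren}.

The functions $\chi N(s)$ and $H_0$ belong to $\mathcal C_o$, so $K,Q\ge0$. Iteration of \eqref{ren} gives $h\ge0$, and then $H\in\mathcal C_o$. At a time $\tau$ where $h$ attains its maximum over $[0,\tau]$, \eqref{ren} yields
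\[
h(\tau)\,\PP_1(T=\infty)\le\eta\,\PP_1(T=\infty).
\]
Thus $h\le\eta$. The analogue of \eqref{ren} at a general point $x$ gives $|H|\le\eta$.
\end{proof}

We shall use \eqref{ren} in the form
\begin{equation}\label{ren2}
k(\tau)h(\tau)=Q(\tau)+\int_0^\tau K(\tau,s)\big(h(s)-h(\tau)\big)\,ds,
\end{equation}
where the loss of mass $k$ is given by
\[
k(\tau)=1-\int_0^\tau K(\tau,s)\,ds=\E_1\big[1-N(\tau-T,X_T)\mathbf 1_{T\le\tau}\big].
\]

\section{Asymptotic behaviour in the glass phase}

In this section we determine the decay of $\Gamma$ for $A<A_c$. We first prove that the exponential rate exists. After some estimates near the yield threshold, we treat separately the two ranges of $\mu$.

\subsection{Freezing and the exponential rate}

\begin{theorem}\label{freeze}
If $A<A_c$, then $\tau_*<\infty$ for every solution in Theorem \ref{exist}. Hence every such solution converges in $L^1$ to a stationary density supported in $\overline I$.
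\end{theorem}

\begin{proof}
By \eqref{rep}, $1=\int w(\tau)\ge\int_0^\tau\PP_0(\sigma_I>s)\,ds$ for $\tau<\tau_*$. As $\tau\to\infty$ the last integral tends to $A_c/A>1$.
\end{proof}

\begin{proposition}\label{rho}
Let $A<A_c$, let $p_0$ be relaxing, and put
\[
\rho=\limsup_{(\tau,x)\to(\tau_*,1)}H(\tau,x)\ge0 .
\]
Then $\gamma(\tau)/(\tau_*-\tau)\to\rho$ as $\tau\to\tau_*$, and $t^{-1}\log\Gamma(t)\to-\rho$ as $t\to\infty$. If $\rho=0$, then $h(\tau)\to0$.
\end{proposition}

\begin{proof}
The last assertion is clear. So is the upper bound for $\gamma/(\tau_*-\tau)$, because $\gamma(\tau)=\int_\tau^{\tau_*}h$.

For the lower bound fix $\varepsilon>0$. Choose $r_0>0$ so that $Z=\rho+\varepsilon-H$ is nonnegative for $|x-1|\le r_0$ and $\tau_*-r_0^\mu\le\tau<\tau_*$. Since $N\le1$ and $h\ge0$, \eqref{H} gives
\[
\M Z\ge\theta\chi\,Z(\tau,1).
\]
Let $Y_s$ move like $X_s$, except that it is sent to the point $1$ at rate $\theta(\tau-s)\chi(Y_s)$. The inequality says that $Z(\tau-s,Y_s)$ is a supermartingale.

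Take $8r<\min(r_0,R)$ and $\tau_1=\tau_*-r^\mu$. Let $\tau\in(\tau_1,\tau_*)$ and $|x-1|<r$. We start $Y$ at $x$ and stop it when it leaves $(1-2r,1+2r)$, or at time $\tau-\tau_1$ if this comes first. After a reset, $Y_s-1$ is an increment of $X$. So by \eqref{scal}, with probability at least $c$ the process does not leave the interval.

The stopped value of $Z$ can be negative only after a jump of size at least $r_0/2$, and this has probability at most $C(r/r_0)^\mu$. Applying the jump formula to the exits into $(1+4r,1+6r)$, we find
\[
Z(\tau,x)\ge\frac{c}{r^{1+\mu}}\int_{\tau_1}^{\tau}\int_{1+4r}^{1+6r}Z(s,y)\,dy\,ds-C(r/r_0)^\mu ,
\]
where $c$ does not depend on $\varepsilon$ or $r$. For $y\ge1$ we have
\[
\int_{\tau_1}^{\tau_*}H(s,y)\,ds=1-U(\tau_1,y)\le\gamma(\tau_1).
\]
Letting $(\tau,x)\to(\tau_*,1)$ along a sequence which realizes $\rho$, we obtain
\[
\varepsilon\ge2c\Big(\rho-\frac{\gamma(\tau_1)}{\tau_*-\tau_1}\Big)-C(r/r_0)^\mu .
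\]
The lower bound follows by letting $r\to0$ and then $\varepsilon\to0$.

Finally, $\frac d{dt}\log(\tau_*-\tau(t))=-\gamma/(\tau_*-\tau)\to-\rho$. This gives the limit of $t^{-1}\log\Gamma$ when $\rho>0$. When $\rho=0$, that limit follows from \eqref{H} and $h\to0$.
\end{proof}

\subsection{Estimates near the yield threshold}

We put $\ell=\gamma^{1/\mu}$ and $d=1-x$, and denote by $L_\infty$ the operator \eqref{L} with $R=\infty$. We recall from \cite[Section 5]{BBC} that, for $0<a<\mu$ and $y>0$,
\begin{equation}\label{pow}
L_\infty(y_+^a)=c_a\,y^{a-\mu},\qquad c_a<0\ \text{ if }a<\mu/2,\qquad c_a>0\ \text{ if }a>\mu/2 .
\end{equation}
Unless we say otherwise, the constants in this subsection depend only on $a$, $\mu$, $R$ and a compact subset of $(0,\infty)$ containing $A$.

\begin{lemma}\label{barrier}
Let $0<a<\mu/2$ and
\[
b(\tau,x)=(d_++\ell)^\mu(|d|+\ell)^{a-\mu}.
\]
There are $d_0\in(0,1/2)$ and $\varepsilon_0\in(0,d_0^\mu)$ with the following property. If $\gamma$ is a $C^1$ function on a time interval and
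\begin{equation}\label{small}
0<\gamma\le\varepsilon_0,\qquad|\gamma'|\le\varepsilon_0,
\end{equation}
then there is a function $B$, of class $C^1$ in $\tau$ and smooth in $x$, such that $cb\le B\le Cb$ and
\[
\M B\ge c\,(|d|+\ell)^{a-\mu}\qquad\text{for }x>1-d_0 .
\]
\end{lemma}

\begin{proof}
Write $\langle y\rangle=(1+y^2)^{1/2}$. Take $\zeta\in C_c^\infty(0,1)$ with $\zeta\ge0$ and $\int\zeta=1$, and put $m_1=\int s\zeta(s)\,ds$. Let $\omega$ be a smooth nondecreasing function which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. We define $\Psi=\Psi_1+\Psi_2+\Psi_3$ by
\[
\Psi_1(y)=\int(y+s)_+^a\zeta(s)\,ds,\quad
\Psi_2(y)=-am_1y^{a-1}\omega(y/y_0),\quad
\Psi_3(y)=c_0\langle y\rangle^{a-\mu}.
\]

By \eqref{pow}, $L_\infty\Psi_1\le-c\langle y\rangle^{a-\mu}$ for $y\ge0$. Also $|L_\infty\Psi_1|\le C\langle y\rangle^{a-\mu}$ on $\mathbb R$. Since $-1<a-1<0$, we have $|L_\infty(y^{a-1}\omega)|\le C\langle y\rangle^{a-1-\mu}$, and by scaling
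\[
|L_\infty\Psi_2|\le C(y_0+|y|)^{a-1-\mu}\le Cy_0^{-1}\langle y\rangle^{a-\mu}.
\]
The inequality $\langle y+z\rangle^{a-\mu}\le C\langle y\rangle^{a-\mu}\langle z\rangle^{\mu-a}$ gives $|L_\infty\Psi_3|\le Cc_0\langle y\rangle^{a-\mu}$.

We fix $y_0$ large and $c_0>0$ small. Then $\Psi$ is comparable to $\langle y\rangle^a$ for $y\ge0$ and to $\langle y\rangle^{a-\mu}$ for $y\le0$. Moreover,
\[
-L_\infty\Psi\ge c\langle y\rangle^{a-\mu}\quad(y\ge0),\qquad
|L_\infty\Psi|+|a\Psi-y\Psi'|\le C\langle y\rangle^{a-\mu}\quad(y\in\mathbb R).
\]
The bound for $a\Psi-y\Psi'$ holds because $\Psi_2$ cancels the term of order $y^{a-1}$ in $\Psi_1$, and the remainder has order $y^{a-2}$.

Now let $\lambda=(\Lambda\gamma)^{1/\mu}$ and $B=\lambda^a\Psi(y)$ with $y=d/\lambda$. Then
\[
\lambda^{\mu-a}(\partial_\tau-L_\infty+\theta\chi)B\ge\frac{\Lambda\gamma'}{\mu}(a\Psi-y\Psi')-L_\infty\Psi+\Lambda\mathbf 1_{y<0}\Psi\ge c\langle y\rangle^{a-\mu},
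\]
if we choose first $\Lambda$ large and then $\varepsilon_0$ small. Finally, $B\ge0$ implies $LB\le L_\infty B+CB$. The extra term is at most $C(d_++\ell)^\mu(|d|+\ell)^{a-\mu}$, so it is absorbed when $d\le d_0$ and $d_0,\varepsilon_0$ are small.
\end{proof}

\begin{lemma}\label{upper}
Let $(\mu-1)_+<a<\mu/2$. Assume \eqref{small} on $[\tau_0,\tau]$ and put $T_0=\min(T,\tau-\tau_0)$.
\begin{enumerate}
\item For $0<z\le d_0$,
\begin{equation}\label{tail}
\PP_1\big(T_0>z^\mu\ \text{or}\ |X_{T_0}-1|\ge z\big)\le C(\ell(\tau)/z)^a .
\end{equation}
\item If $p_0$ is relaxing and $w(\tau_0)\le C_0\,b(\tau_0,\cdot)$ on $[1/4,3]$, where $C_0\ge1$, then
\begin{equation}\label{loss}
\E_1\big[1-N(\tau-T_0,X_{T_0})\big]\le CC_0\,\ell(\tau)^{a-(\mu-1)_+}|\log\ell(\tau)| .
\end{equation}
\item If $A_0>A_c$ lies in a fixed compact set and the yield rate $\ell^\mu$ of $\bar p_{A_0,R}$ is at most $\varepsilon_0$, then $\bar p_{A_0,R}\le Cb$ on $[1/4,3]$ and $1-A_c/A_0\le C\ell^a$.
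\end{enumerate}
\end{lemma}

\begin{proof}
1. We may assume $z\ge\ell(\tau)$. Let $\sigma$ be the minimum of $z^\mu$ and the exit time from $(1-z,1+z)$. For $r<T_0\wedge\sigma$ we have $\gamma(\tau-r)\le2z^\mu$, and so $\M B(\tau-r,X_r)\ge cz^{a-\mu}$. By \eqref{dyn},
\begin{equation}\label{mean}
\E_1[T_0\wedge\sigma]\le C\ell(\tau)^az^{\mu-a}.
\end{equation}
Let $\psi\ge0$ be smooth, with $\psi(0)=0$ and $\psi(y)=1$ for $|y|\ge1$. Dynkin's formula for the function $rz^{-\mu}+\psi((x-1)/z)$ gives
\[
\PP_1(T_0\ge\sigma)\le Cz^{-\mu}\,\E_1[T_0\wedge\sigma].
\]
This proves \eqref{tail}.

2. Since $w(s)\in\mathcal C_e$, we have $w(s,x)\le2$ for $x\ge1/4$ and $w(s,x)\le\gamma(s)$ for $x\ge2$. Hence $w\le CB$ on $[1/4,1-d_0]\cup[2,3]$.

Let $s\in[\tau_0,\tau]$ and $x\in O=(1-d_0,2)$. Let $\sigma$ be the minimum of $s-\tau_0$ and the exit time from $O$. As $0\notin\overline O$, formula \eqref{dyn} at time $s$ gives
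\[
w(s,x)=\E_x[w(s-\sigma,X_\sigma);T>\sigma].
\]
On the event $X_\sigma\in[1/4,3]$ the integrand is at most $CC_0B(s-\sigma,X_\sigma)$. By the jump formula and $\int w=1$, the complementary event contributes at most $C\,\E_x[T\wedge\sigma]$. Since $\M B\ge c$ in $O$, formula \eqref{dyn} for $B$ yields $w(s,x)\le CC_0B(s,x)$.

From \eqref{N} and $a-\mu>-1$ we deduce
\[
1-N(s,x)\le CC_0\min(1,|x-1|)^{1+a-\mu}\qquad\text{for all }x\in\mathbb R .
\]
By \eqref{tail}, the left-hand side of \eqref{loss} is therefore at most
\[
CC_0\Big(\ell^a+\int_0^{d_0}z^{a-\mu}\min\big(1,(\ell/z)^a\big)\,dz\Big),\qquad\ell=\ell(\tau),
\]
and \eqref{loss} follows.

3. We use the process with coupling $A_0$ and the constant rate $\theta=\ell^{-\mu}$. We repeat the proof of part 2 and let $\tau_0\to-\infty$. The paths which have not left $O$ contribute at most twice their probability, which tends to zero. This gives the first bound.

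The function $m(x)=\E_xT$ belongs to $\mathcal C_e$. It is bounded by a constant, because $\theta\ge1$ and so $\PP_x(T\le1)\ge c$ for all $x$. Since $m(0)=1$,
\[
1-A_c/A_0=\E_0T-\E_0\sigma_I=\E_0\,m(X_{\sigma_I})\le m(1).
\]
With $\sigma$ as in part 1 and $z=d_0$, we have
\[
m(1)\le\E_1[T\wedge\sigma]+\PP_1(T\ge\sigma)\sup m\le C\ell^a. \qedhere
\]
\end{proof}

\begin{lemma}\label{lower}
Let $\mu/2<a<\mu$ and $A<A_c$.
\begin{enumerate}
\item If $p_0$ is relaxing, then $Q(\tau)\ge c\,\ell(\tau)^a$ on $[0,\tau_*)$, with $c$ depending also on $p_0$ and $A$.
\item If $p_0=\bar p_{A_0,R}$ with $A_c<A_0\le2A$, then
\[
1-N(s,x)\ge c\,\ell(\tau)^{1+a-\mu}
\]
whenever $x\ge1+\ell(\tau)$, $s\ge0$ and $\tau-\gamma(\tau)\le s\le\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\tau$ and put $\lambda=c_1\ell(\tau)$, where $c_1\le1/2$ will be chosen below. Let
\[
J=(1/4,1+\lambda),\qquad \phi(x)=\big[(x-1/4)(1+\lambda-x)\big]_+^a ,
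\]
and let $D$ be the distance to $\partial J$. Near each endpoint, $\phi$ is a positive multiple of a one-sided power of order $a$, plus a term of order $a+1>\mu$. By \eqref{pow}, $L\phi\ge cD^{a-\mu}-C$ on $J$. Since $a>\mu-1$, the distribution $L\phi$ is an integrable function.

For $s\le\tau$ we have $\theta(s)\le\theta(\tau)$, and so $\theta(s)\chi\phi\le Cc_1^\mu D^{a-\mu}$ on $J$. If $c_1$ is small, then
\begin{equation}\label{sub}
(L-\theta(s)\chi)\phi\ge cD^{a-\mu}-C\quad\text{on }J,\qquad s\le\tau .
\end{equation}

1. Let $\tilde\phi(x)=\phi(x)-\phi(-x)$. On $J$ the reflected term adds only a bounded quantity to \eqref{sub}, and $cD^{a-\mu}-C\ge-C'\phi$ for a suitable $C'$. At points $x>0$ outside $\overline J$,
\[
L\tilde\phi(x)=\int\phi(y)\big(j(x-y)-j(x+y)\big)\,dy\ge0 .
\]
Thus $(L-\theta(s)\chi+C')\tilde\phi\in\mathcal C_o$. Also $H_0-c\tilde\phi\in\mathcal C_o$ for small $c$. Duhamel's formula gives
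\[
\mathcal E(\tau,0)H_0-ce^{-C'\tau}\tilde\phi\in\mathcal C_o .
\]
We evaluate at $x=1$ and use $\tau_*<\infty$.

2. Let $g_\theta$ be as in Lemma \ref{liquid}, for the coupling $A$. We have
\[
p_0=\frac A{A_0}\,g_{A\theta(0)/A_0}\ge\tfrac12g_{\theta(\tau)} .
\]
The function $\frac12g_{\theta(\tau)}$ is a subsolution of $\M w=\delta_0$ on $[0,\tau]$. Hence $w(s)\ge\frac12g_{\theta(\tau)}$ for $s\le\tau$.

Choose $d_1>0$ so that the right-hand side of \eqref{sub} is nonnegative for $D\le2d_1$, and reduce $c_1$ so that $c_1\le d_1$. The function $g_{\theta(\tau)}$ dominates the Green function of $I$ with pole at $0$, which is bounded below by a positive constant on $[1/4,1-d_1]$. Therefore $g_{\theta(\tau)}\ge c\phi$ outside $(1-d_1,1+\lambda)$. By \eqref{sub} and Dynkin's formula, the same inequality holds inside this interval.

Thus $w(s)\ge c\,\ell(\tau)^a$ on $[1,1+\lambda/2]$. Since $h\le\eta\le1$, we have $\gamma(s)\le2\gamma(\tau)$, and \eqref{N} concludes the proof.
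\end{proof}

These estimates give a bound which is valid for all relaxing data. We put $\nu=(1-1/\mu)_+$.

\begin{proposition}\label{general}
Let $A<A_c$ and let $p_0$ be relaxing. If $\rho=0$, then for every $\varepsilon>0$ there are constants, depending on the solution, such that
\begin{equation}\label{kh}
k\le C\gamma^{1/2-\nu-\varepsilon},\qquad h\ge c\,\gamma^{\nu+\varepsilon}\qquad\text{on }[0,\tau_*).
\end{equation}
Whatever the value of $\rho$, for $\mu>1$ we have
\[
\limsup_{t\to\infty}\frac{\log\Gamma(t)}{\log t}\le-\frac\mu{\mu-1}.
\]
\end{proposition}

\begin{proof}
Let $\rho=0$ and take $a<\mu/2$ close to $\mu/2$. Since $h\to0$, condition \eqref{small} holds on some interval $[\tau_0,\tau_*)$. The assumption in part 2 of Lemma \ref{upper} holds with some $C_0$, because $w(\tau_0)\le2$ on $[1/4,3]$. Now
\[
k(\tau)\le\E_1\big[1-N(\tau-T_0,X_{T_0})\big]+2\,\PP_1(T\ge\tau-\tau_0).
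\]
For $\tau$ near $\tau_*$ the first bound in \eqref{kh} follows from \eqref{loss} and \eqref{tail}. For the remaining $\tau$ it follows from $k\le1$.

Given $\tau$, let $\tau'$ be a point where $h$ attains its minimum over $[0,\tau]$. By \eqref{ren2}, $k(\tau')h(\tau')\ge Q(\tau')$. Part 1 of Lemma \ref{lower} gives $Q\ge c\gamma^{1/2+\varepsilon}$. Hence
\[
h(\tau)\ge h(\tau')\ge c\,\gamma(\tau')^{\nu+2\varepsilon}\ge c\,\gamma(\tau)^{\nu+2\varepsilon}.
\]
As $\varepsilon$ is arbitrary, this is the second bound in \eqref{kh}.

By \eqref{H} we now have $\Gamma'\le-c\Gamma^{1+\nu+\varepsilon}$, so $\Gamma(t)\le Ct^{-1/(\nu+\varepsilon)}$. This proves the last assertion when $\rho=0$. When $\rho>0$ it follows from Proposition \ref{rho}.
\end{proof}

\subsection{The case $\mu<3/2$}

\begin{theorem}\label{main}
Let $0<\mu<3/2$ and $A<A_c$, and let $p_0$ be relaxing. Then $\rho>0$, and
\[
\Gamma(t)=e^{-(\rho+o(1))t}\qquad\text{as }t\to\infty .
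\]
In particular, this holds after every quench from a liquid state $\bar p_{A_0,R_0}$ with $A_0>A$ and $R_0\ge R$.
\end{theorem}

\begin{proof}
Suppose that $\rho=0$. Write $\Delta=\tau_*-\tau$ and $\bar\mu=\max(\mu,1)=1/(1-\nu)$. Integration of $-\gamma'=h\ge c\gamma^{\nu+\varepsilon}$ over $(\tau,\tau_*)$ shows that, for every $\varepsilon>0$,
\begin{equation}\label{gam}
\gamma(\tau)\ge c\,\Delta^{\bar\mu+\varepsilon}.
\end{equation}
From now on $\tau$ is close to $\tau_*$, so that $\gamma(\tau)\le\Delta\le\tau$.

We use the arcsine law \cite{GS}: since $\PP_0(X_r>0)=1/2$ for all $r>0$,
\[
\PP_0\Big(\int_0^\Delta\mathbf 1_{X_r>0}\,dr\le s\Big)=\frac2\pi\arcsin\sqrt{s/\Delta}\qquad(0\le s\le\Delta).
\]
The rate of the clock $T$ is at most $1/\gamma(\tau)$. The probability of going from $1$ to $(-\infty,-1)$ within time $\Delta$ is at most $C\Delta$. Hence, by \eqref{gam},
\[
\PP_1(T>\Delta)\ge\frac2{\pi e}\Big(\frac{\gamma(\tau)}\Delta\Big)^{1/2}-C\Delta\ge c\Big(\frac{\gamma(\tau)}\Delta\Big)^{1/2}.
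\]
Combining this with \eqref{kh} and \eqref{gam}, we get
\begin{equation}\label{ratio}
\frac{k(\tau)}{\PP_1(T>\Delta)}\le C\Delta^{1/2}\gamma(\tau)^{-\nu-\varepsilon}\le C\Delta^\kappa,\qquad
\kappa=\tfrac12-(\bar\mu+\varepsilon)(\nu+\varepsilon).
\end{equation}
Since $\bar\mu\nu=\bar\mu-1<1/2$, we can fix $\varepsilon$ so that $\kappa>0$.

As $N\le1$, we have $\int_{\tau-\Delta}^\tau K(\tau,s)\,ds\le\PP_1(T\le\Delta)$. Therefore, by \eqref{ratio},
\[
\int_0^{\tau-\Delta}K(\tau,s)\,ds\ge\PP_1(T>\Delta)-k(\tau)\ge\tfrac12\,\PP_1(T>\Delta).
\]
Let $\underline h(\tau)=\min_{[0,\tau]}h$, which is positive by \eqref{kh}. At a time where $h(\tau)=\underline h(\tau)$, all the terms on the right-hand side of \eqref{ren2} are nonnegative. Thus
\[
k(\tau)h(\tau)\ge\tfrac12\,\PP_1(T>\Delta)\big(\underline h(\tau-\Delta)-h(\tau)\big),
\]
and so $\underline h(\tau-\Delta)\le(1+C\Delta^\kappa)h(\tau)$.

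Put $\tau_n=\tau_*-2^{-n}$. If $\underline h(\tau_{n+1})<\underline h(\tau_n)$, then $\underline h(\tau_{n+1})$ is attained at some $\tau\in(\tau_n,\tau_{n+1}]$, and for this time $\tau-\Delta\le\tau_n$. In all cases it follows that, for large $n$,
\[
\underline h(\tau_n)\le(1+C2^{-n\kappa})\,\underline h(\tau_{n+1}).
\]
The product of these factors converges, so $\inf h>0$. This contradicts $h\to0$. Hence $\rho>0$, and we conclude by Proposition \ref{rho} and Lemma \ref{quench}.
\end{proof}

\subsection{The case $\mu>3/2$}

We now keep the cutoff fixed and take $p_0=\bar p_{A_0,R}$ with $A<A_c<A_0$. By Lemma \ref{quench},
\[
H_0=\eta N(0,\cdot),\qquad h(0)=\eta=1-A/A_0 .
\]
We show first that the predicted power law does occur.

\begin{theorem}\label{power}
Let $3/2<\mu<2$. There is $\varepsilon_*>0$ such that, if $0<A_c-A\le A_0-A_c\le\varepsilon_*$, then
\[
\lim_{t\to\infty}\frac{\log\Gamma(t)}{\log t}=-\frac\mu{\mu-1}.
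\]
\end{theorem}

\begin{proof}
For $\varepsilon>0$ put $\beta(\varepsilon)=\mu-1-3\varepsilon$. Since $\mu>3/2$, we can fix $\varepsilon_1\in(0,1-\mu/2)$ such that $\beta_1=\beta(\varepsilon_1)$ satisfies
\[
q:=\frac{\beta_1}{\mu-\beta_1}>\frac12 .
\]
By Lemma \ref{liquid}, $\ell(0)$ is as small as we wish when $\varepsilon_*$ is small. Part 3 of Lemma \ref{upper} gives
\[
\eta\le2(1-A_c/A_0)\le C\ell(0)^{\mu/2-\varepsilon_1}.
\]
As $\mu/2-\varepsilon_1>\beta_1$, we may assume that $\eta\le\frac12\ell(0)^{\beta_1}$.

\emph{Step 1: an inequality at a time of contact.} Let $0<\varepsilon\le\varepsilon_1$, $\beta=\beta(\varepsilon)$ and $M>0$ with $\eta\le M\ell(0)^\beta$. Suppose that $\tau\ge\gamma(\tau)$ and
\[
h\le\min(M\ell^\beta,\ell^{\beta_1})\ \text{ on }[0,\tau],\qquad h(\tau)=M\ell(\tau)^\beta .
\]
We claim that, with $c$ depending only on $\varepsilon$, $\mu$ and $R$,
\begin{equation}\label{contact}
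c\,\ell(\tau)^{\mu/2-2\varepsilon}\le\E_1\big[\min(T,\tau,1)^q\big].
\end{equation}

Indeed, insert the bounds $h\le M\ell^\beta$ and $H_0\le M\ell(0)^\beta$ into \eqref{ren} and divide by $M$. Since $\ell$ is nonincreasing, we get
\begin{equation}\label{contact2}
\ell(\tau)^\beta\,\E_1\big[1-N_+(\tau-T,X_T);T\le\tau\big]\le\E_1\big[\ell(\tau-T\wedge\tau)^\beta-\ell(\tau)^\beta\big],
\end{equation}
where $N_+=\max(N,0)$.

On $[\tau-\gamma(\tau),\tau]$ the function $\theta$ lies between $\theta(\tau)/2$ and $\theta(\tau)$. By \eqref{scal}, the event
\[
\{T\le\gamma(\tau),\ X_T\ge1+\ell(\tau)\}
\]
has probability at least $c$. Part 2 of Lemma \ref{lower}, with $a=\mu/2+\varepsilon$, then bounds the left-hand side of \eqref{contact2} from below by $c\,\ell(\tau)^{\mu/2-2\varepsilon}$.

On the other hand, $h\le\ell^{\beta_1}$ implies $|(\ell^{\mu-\beta_1})'|\le1$. Since $q\le\beta/(\mu-\beta_1)<1$ and $\ell\le1$, subadditivity gives
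\[
\ell(\tau-r)^\beta-\ell(\tau)^\beta\le\min(r,1)^q .
\]
This proves \eqref{contact}.

We also need an upper bound for the same moment. Suppose that \eqref{small} holds on $[\tau_0,\tau]$ for $a=\mu/2-\varepsilon$. Then \eqref{tail} gives $\PP_1(T_0>r)\le C\ell(\tau)^ar^{-a/\mu}$ for $r\le1$. Because $q>1/2>a/\mu$,
\begin{equation}\label{moment}
\E_1\big[\min(T_0,1)^q\big]\le C\ell(\tau)^{\mu/2-\varepsilon}.
\end{equation}

\emph{Step 2: $h<\ell^{\beta_1}$ on $[0,\tau_*)$.} If $\tau<\gamma(\tau)$, then $\gamma(\tau)\ge\gamma(0)/2$, and so $h(\tau)\le\eta<\ell(\tau)^{\beta_1}$. Hence a first time of equality would satisfy the assumptions of Step 1 with $\varepsilon=\varepsilon_1$ and $M=1$. For small $\varepsilon_*$, condition \eqref{small} holds with $\tau_0=0$. Then \eqref{contact} and \eqref{moment} give $c\le C\ell(0)^{\varepsilon_1}$, with constants independent of $A$ and $A_0$. This is impossible if $\varepsilon_*$ is small.

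\emph{Step 3: conclusion.} Let $0<\varepsilon\le\varepsilon_1$ and $\beta=\beta(\varepsilon)$. By Step 2, $h\to0$, so \eqref{small} holds for $a=\mu/2-\varepsilon$ on some interval $[\tau_0,\tau_*)$. For $\tau\ge(\tau_0+\tau_*)/2$ we have $\min(T,1)\le C\min(T_0,1)$.

By \eqref{moment}, there is $\tau_1<\tau_*$ with $\tau_1\ge\gamma(\tau_1)$ such that \eqref{contact} fails for all $\tau\ge\tau_1$. Choose $M$ with $\eta<M\ell(\tau_1)^\beta$. Then $h<M\ell^\beta$ on $[0,\tau_1]$, and Step 1 excludes equality at any later time. By \eqref{H},
\[
\Gamma'\ge-M\Gamma^{1+\beta/\mu},\qquad\text{so}\qquad\Gamma(t)\ge c\,(1+t)^{-\mu/\beta}.
\]
We let $\varepsilon\to0$ and combine this with Proposition \ref{general}.
\end{proof}

We finish by showing that the power law is not universal, even in this range of $\mu$. The next result also covers $\mu=3/2$.

\begin{theorem}\label{expo}
Let $0<\mu<2$. There is $\varepsilon_*>0$ with the following property. If $A_c-\varepsilon_*<A<A_c$ and $A_0>A_c$ is close enough to $A_c$, depending on $A$, then
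\[
\rho\ge\tfrac13(1-A/A_0).
\]
In particular, $\Gamma$ decays exponentially.
\end{theorem}

\begin{proof}
Fix $a\in((\mu-1)_+,\mu/2)$. As $A_0\downarrow A_c$, we have $\gamma(0)\to0$ and $\eta\to1-A/A_c>0$. So for small $\varepsilon_*$, condition \eqref{small} holds on $[0,\tau_*)$. Parts 2 and 3 of Lemma \ref{upper}, with $\tau_0=0$, give
\[
\tilde k(\tau):=\E_1\big[1-N(\tau-T_0,X_{T_0})\big]\le C\gamma(\tau)^\kappa ,
\]
where $\kappa\in(0,1)$ and $C$ do not depend on $A_0$.

Since $H_0=h(0)N(0,\cdot)$, equation \eqref{ren} reads $h(\tau)=\int h\,d\tilde K$. Here $\tilde K$ is the nonnegative measure on $[0,\tau]$ with density $K(\tau,\cdot)$ and an atom $Q(\tau)/\eta$ at $0$. Its total mass is $1-\tilde k(\tau)$.

Consider the nonincreasing function
\[
\Phi(s)=\frac\eta3\Big(1+\Big(\frac{\gamma(s)}{\gamma(0)}\Big)^\kappa\Big).
\]
We have $h(0)>\Phi(0)$. Suppose that $\tau$ is the first time at which $h=\Phi$. Then $h(s)\ge h(\tau)$ on $[0,\tau]$. With $r=\min(\tau,\gamma(\tau))$ we have
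\[
\tilde K([0,\tau-r])\ge\PP_1(T\ge r)-\tilde k(\tau)\ge e^{-1}-\tilde k(\tau)\ge c .
\]

Let $s\in[0,\tau-r]$. If $r=\tau$, then $s=0$ and $h(s)-h(\tau)\ge\eta/3$. Otherwise $\gamma(s)\ge(1+\eta/3)\gamma(\tau)$, because $h\ge\eta/3$ on $[0,\tau]$. In both cases
\[
h(s)-h(\tau)\ge c\,\eta^2\big(\gamma(\tau)/\gamma(0)\big)^\kappa .
\]
Therefore
\[
C\eta\,\gamma(\tau)^\kappa\ge\tilde k(\tau)h(\tau)=\int\big(h(s)-h(\tau)\big)\,d\tilde K(s)\ge c\,\eta^2\big(\gamma(\tau)/\gamma(0)\big)^\kappa .
\]
This means that $C\gamma(0)^\kappa\ge c\eta$, which is false for $A_0$ close to $A_c$. Hence $h>\eta/3$ on $[0,\tau_*)$, and Proposition \ref{rho} gives $\rho\ge\eta/3$.
\end{proof}

\end{document}
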